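# A short proof that fiberwise essentially minimal systems have A𝕋 crossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herstedt proved that the crossed product of a fiberwise essentially minimal zero-dimensional system is an inductive limit of circle algebras, with periodic points allowed. We give a short proof. We cut a single Kakutani–Rokhlin partition horizontally and reglue it by an involution. The involution is then absorbed by a small perturbation of the canonical unitary. No K-theory is used, and the minimal case is not assumed.

## 1. Introduction

Let $h$ be a homeomorphism of a nonempty compact, metrizable, totally disconnected space $X$. Let $A=C(X)\rtimes_h\mathbb Z$, with canonical unitary $u$, so that $u1_Eu^*=1_{hE}$ for clopen $E$. A *partition* is a finite partition $\mathcal P$ into clopen sets, and $C(\mathcal P)$ is the algebra of functions constant on its members. A *circle algebra* is a finite direct sum of algebras $M_n$ and $M_n(C(\mathbb T))$. An *A𝕋-algebra* is the limit of an inductive sequence of circle algebras.

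We consider the following condition.

> **(F)** There is a continuous surjection $\psi$ from $X$ onto a compact, totally disconnected Hausdorff space $Z$ such that $\psi\circ h=\psi$ and every fiber of $\psi$ contains exactly one minimal set.

Herstedt [H] calls $(X,h)$ *fiberwise essentially minimal* if (F) holds with $\psi$ a retraction onto a closed subset $Z\subseteq X$, and with each $z\in Z$ in the minimal set of its fiber. We need only (F).

**Theorem.** *Assume (F). For every partition $\mathcal P$ and every integer $N\ge1$, there is a unital circle subalgebra of $A$ containing $C(\mathcal P)$ and a unitary $u'$ with $\|u-u'\|\le\pi/N$. Consequently, $A$ is an A𝕋-algebra.*

### Previous results

Putnam proved the minimal case [Pu2, Theorem 2.1], building on [Pu1]. Herman, Putnam and Skau treated aperiodic systems with a unique minimal set [HPS, §8]. Bezuglyi, Niu and Sun treated Cantor systems with a unique minimal set, possibly finite, by appealing to a theorem on extensions of A𝕋-algebras [BNS, §3]. The fiberwise theorem is due to Herstedt [H, Theorem 2.2], and I know of no other proof in that generality.

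Herstedt's proof follows Putnam's. It compares two nested systems of towers and takes an $N$-th root of a unitary that measures their difference. To accommodate periodic points, the towers are prepared in four successive steps [H, Lemmas 4.12–4.15]. The circle summands are identified by a $K_1$ computation based on the Pimsner–Voiculescu sequence.

### What is new

The contribution of this paper is the proof. We keep Putnam's general plan of combining towers with Berg's technique [B], but use a different construction.

1. **One horizontal cut replaces the two nested systems of towers.** On each of finitely many invariant clopen pieces of $X$, we cut all towers at the same height. Everything below the cut gives one circle summand, and everything above it gives matrix summands.
2. **The correction is an involution.** The perturbation estimate therefore reduces to a computation with scalars.
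3. **One explicit formula handles periodic points.** Formula (4) below gives the base of the towers directly, and no later adjustment is needed.

Apart from elementary facts, the proof uses only the following general criterion. It rests on the semiprojectivity of circle algebras and is also the last step in [H].

**Local criterion** (Elliott [E, Theorem 4.3]; see also [R, §3.2]). *A separable unital C\*-algebra is an A𝕋-algebra if, for every finite subset and every $\varepsilon>0$, some unital circle subalgebra contains that subset to within $\varepsilon$.*

Section 2 contains the whole proof. Section 3 gives two complements, including a direct proof of Herstedt's theorem on real rank zero.

## 2. Proof of the theorem

Fix $\mathcal P$ and $N$. Call a clopen set $B$ an **$m$-base** if $B,hB,\dots,h^{m-1}B$ are pairwise disjoint and each lies in a member of $\mathcal P$. Every clopen subset of an $m$-base, including the empty set, is an $m$-base. If the points $z,hz,\dots,h^{m-1}z$ are distinct, then every sufficiently small clopen neighborhood of $z$ is an $m$-base.

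### 2.1. Choosing a base

**Lemma 1.** *Let $z$ belong to a minimal set. There are $d\geq1$ and a $d$-base $B\ni z$ such that the symmetric difference $S=B\mathbin\triangle h^dB$ is an $N$-base. If $z$ is not periodic, we can take $d\ge N$.*

*Proof.* Suppose that $z$ is not periodic. Choose an $N$-base $U\ni z$. Since $z$ lies in a minimal set, $h^dz\in U$ for some $d\ge N$. Any $d$-base $B\ni z$ contained in $U\cap h^{-d}U$ works, because then $S\subseteq U$.

Suppose now that $z$ has least period $d$. Choose a $d$-base $U\ni z$, write $g=h^d$, and put
$$
V=\bigcap_{i=0}^{2N}g^{-i}U,\qquad\text{so that } g^iV\subseteq U \text{ for } 0\le i\le 2N. \tag{1}
$$
For $x\in X$ and $E\subseteq X$, write
$$
I_E=\{n\in\mathbb Z: g^nx\in E\}. \tag{2}
$$
Call the maximal intervals of $I_E$ its *runs*, and the maximal intervals of its complement its *gaps*. If $m<n$ belong to $I_V$ and $n-m\le2N$, then $[m,n+2N]\subseteq I_U$, and so $[m,n]\subseteq I_V$. Thus
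$$
\text{every gap of } I_V \text{ has at least } 2N \text{ elements.} \tag{3}
$$
Define
$$
B=V\cup gV\cup\dots\cup g^NV. \tag{4}
$$
Then $z\in B\subseteq U$, so $B$ is a $d$-base.

Since $I_B=I_V+\{0,\dots,N\}$, statement (3) shows that all runs and all gaps of $I_B$ have at least $N$ elements. The set $I_S$ consists of the first elements of these runs and gaps, so its elements are at least $N$ apart. As $x$ was arbitrary, $S\cap g^iS=\varnothing$ for $0<i<N$.

Finally, let $0\le j<N$, and write $j=id+r$ with $0\le r<d$. By (1) and (4),
$$
h^jS\subseteq h^r(g^iB\cup g^{i+1}B)\subseteq h^rU.
$$
So $h^jS$ lies in a member of $\mathcal P$, and it misses $S\subseteq U$ if $r\ne0$. If $r=0$ and $j>0$, it misses $S$ by the preceding paragraph. Hence $S$ is an $N$-base. ∎

### 2.2. Absorbing an involution

We need only the simplest form of Berg's technique, which spreads the phase $-1$ over $N$ steps.

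**Lemma 2.** *Let $S$ be an $N$-base and let $e\le1_S$ be a projection in $A$. There is a unitary $y\in A$, commuting with $C(\mathcal P)$, such that $\|y^*uy-(1-2e)u\|\le\pi/N$.*

*Proof.* For $0\le j<N$, put $e_j=u^jeu^{-j}\le1_{h^jS}$. These projections are pairwise orthogonal. Each lies under $1_P$ for some $P\in\mathcal P$, and so commutes with $C(\mathcal P)$. Put $\omega=\exp(\pi i/N)$ and
$$
y=1+\sum_{j=0}^{N-1}(\omega^{N-1-j}-1)e_j .
$$
This is a unitary. The last term of the sum vanishes, so
$$
uyu^*=1+\sum_{j=1}^{N-1}(\omega^{N-j}-1)e_j .
$$
Thus $y^*uyu^*$ equals $\omega^{1-N}=-\omega$ on $e_0=e$, equals $\omega$ on $e_1,\dots,e_{N-1}$, and equals $1$ on $1-\sum_je_j$. Its distance from $1-2e$ is at most $|\omega-1|\le\pi/N$. ∎

### 2.3. Cutting the towers

**Lemma 3.** *Suppose that a $d$-base $B$ meets every orbit and that $S=B\mathbin\triangle h^dB$ is an $N$-base. Then $A$ has a unital subalgebra isomorphic to $M_d(C(\mathbb T))\oplus F$, with $F$ finite-dimensional or zero, that contains $C(\mathcal P)$ and a unitary $u'$ with $\|u-u'\|\le\pi/N$.*

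*Proof.* By compactness, finitely many translates of $B$ cover $X$. So every orbit visits $B$ with uniformly bounded gaps, in both directions. Partition $B$ into finitely many nonempty clopen sets $B_k$ according to the first return time $n_k$ and the sequence of members of $\mathcal P$ visited before returning. This gives the usual Kakutani–Rokhlin partition:
$$
X=\bigsqcup_k\bigsqcup_{j=0}^{n_k-1}h^jB_k,\qquad B=\bigsqcup_kB_k=\bigsqcup_kh^{n_k}B_k .
$$
Since $B$ is a $d$-base, $n_k\ge d$ for all $k$. Hence $B\cap h^dB=\bigsqcup_{n_k=d}h^dB_k$, and
$$
h^dB\setminus B=\bigsqcup_{n_k>d}h^dB_k,\qquad B\setminus h^dB=\bigsqcup_{n_k>d}h^{n_k}B_k .
$$

We swap these two halves of $S$. The element
$$
t=\sum_{n_k>d}u^{n_k-d}1_{h^dB_k}
$$
is a partial isometry from $1_{h^dB\setminus B}$ to $1_{B\setminus h^dB}$. So $t+t^*$ is a self-adjoint unitary in $1_SA1_S$, and $e=\frac12(1_S-t-t^*)$ is a projection under $1_S$. Define the unitary
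$$
v=(1-2e)u=(1-1_S+t+t^*)u .
$$
For $0\le j<n_k$, the set $h^{j+1}B_k$ meets $S$ only when $n_k>d$ and $j+1\in\{d,n_k\}$. Therefore
$$
v\,1_{h^jB_k}=
\begin{cases}
u^{\,n_k-d+1}\,1_{h^jB_k}&\text{if } j=d-1,\\
u^{\,d-n_k+1}\,1_{h^jB_k}&\text{if } j=n_k-1\ge d,\\
u\,1_{h^jB_k}&\text{otherwise.}
\end{cases} \tag{5}
$$
In words, $v$ jumps from level $d-1$ straight to the next visit to $B$, and it closes the skipped part of each tower into a loop. So conjugation by $v$ cyclically permutes each of the lists
$$
(1_B,1_{hB},\dots,1_{h^{d-1}B})\qquad\text{and}\qquad(1_{h^dB_k},\dots,1_{h^{n_k-1}B_k})\quad(n_k>d).
$$
Call these the *lower list* and the *upper lists*. Together, their projections sum to $1$, and their span contains $C(\mathcal P)$. Let $D$ be the C\*-algebra generated by these projections and $v$.

For any one list $(p_0,\dots,p_{l-1})$, the sum $q=\sum_ip_i$ is central in $D$. The elements $E_{ij}=v^ip_0v^{-j}$, for $0\le i,j<l$, are matrix units. The element $w=v^lp_0$ is a unitary in $p_0Ap_0$, and
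$$
vq=E_{1,0}+\dots+E_{l-1,l-2}+wE_{0,l-1}. \tag{6}
$$
Thus $qD\cong M_l(C^*(w))$. We read off $w$ from (5).

* For an upper list, $w=p_0$, so $qD\cong M_{n_k-d}$.
* For the lower list, $w=\sum_ku^{n_k}1_{B_k}$. Fix $x\in X$ and represent $A$ on $\ell^2(\mathbb Z)$ by $u\delta_n=\delta_{n+1}$ and $f\delta_n=f(h^nx)\delta_n$. Then $w$ acts as the bilateral shift on $\ell^2(\{n:h^nx\in B\})$. So $w$ has spectrum $\mathbb T$, and $qD\cong M_d(C(\mathbb T))$.

Take $y$ from Lemma 2. The algebra $yDy^*$ and the unitary $u'=yvy^*$ have the required properties. ∎

### 2.4. Conclusion

Let $Y$ be a fiber of $\psi$. Choose $z$ in its minimal set, and take $d$ and $B$ from Lemma 1. The set $K=X\setminus\bigcup_{n\in\mathbb Z}h^nB$ is closed and invariant, and $z\notin K$. Every nonempty closed invariant subset of $Y$ contains the unique minimal set of $Y$, and hence contains $z$. So $K\cap Y=\varnothing$.

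Choose a clopen neighborhood $C$ of $\psi(z)$ that misses the compact set $\psi(K)$. Then $\Omega=\psi^{-1}(C)$ is an invariant clopen set containing $Y$, and every orbit in $\Omega$ meets $B$.

Finitely many such sets $\Omega_1,\dots,\Omega_m$ cover $X$. Subtract from each the preceding ones and discard empty sets. We may then assume that they are disjoint, so that
$$
A=\bigoplus_i C(\Omega_i)\rtimes\mathbb Z .
$$
The intersection of $\Omega_i$ with its associated set $B$ satisfies the hypotheses of Lemma 3 for the system $(\Omega_i,h)$ and the restriction of $\mathcal P$. The direct sum of the resulting algebras, and of the resulting unitaries, proves the first assertion of the theorem.

Finite sums $a=\sum_kf_ku^k$ with locally constant $f_k$ are dense in $A$. Given finitely many of them, choose $\mathcal P$ so that all their coefficients lie in $C(\mathcal P)$. Then $\sum_kf_k(u')^k$ lies in our circle algebra, and
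$$
\Big\|a-\sum_kf_k(u')^k\Big\|\le\frac{\pi L}{N},\qquad\text{where } L=\sum_k|k|\,\|f_k\|. \tag{7}
$$
Since $N$ is arbitrary, the local criterion shows that $A$ is an A𝕋-algebra. ∎

## 3. Two complements

Herstedt also shows that $A$ has real rank zero when there are no periodic points [H, Theorem 2.3]. He deduces this from the essentially minimal case and a theorem on continuous fields. It follows directly from our construction by the standard argument of small eigenvalue variation (compare [CE] and [E]).

**Corollary 4.** *Assume (F). Then $A$ has real rank zero if and only if $h$ has no periodic points.*

*Proof.* A periodic orbit of length $p$ gives the quotient $M_p(C(\mathbb T))$ of $A$. This quotient does not have real rank zero, so neither does $A$.

Suppose that there are no periodic points. It suffices to approximate a self-adjoint $a=\sum_kf_ku^k$, with $f_k\in C(\mathcal P)$, by self-adjoint elements of finite spectrum. By (7), the element $b=\operatorname{Re}\sum_kf_k(u')^k$ of our circle algebra is within $\pi L/N$ of $a$. Its components in the matrix summands already have finite spectrum.

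Consider its component in a summand $M_d(C(\mathbb T))$. By Lemma 1, we may take $d\ge N$. In this summand the $f_k$ are constant diagonal matrices. By (6), $u'(\zeta)$ is the cyclic shift matrix with corner entry $\zeta\in\mathbb T$. Given $\zeta$, choose $\lambda$ with $\lambda^d=\zeta$ and $|\lambda-1|\le\pi/d$, and put $G=\operatorname{diag}(1,\lambda,\dots,\lambda^{d-1})$. Then $Gu'(\zeta)G^*=\lambda u'(1)$, so
$$
\|Gb(\zeta)G^*-b(1)\|\le\pi L/N .
$$
Write $\mu_i$ for the $i$-th eigenvalue in increasing order. Weyl's inequality gives $|\mu_i(b(\zeta))-\mu_i(b(1))|\le\pi L/N$.

The Hermitian matrices with a repeated eigenvalue form a finite union of submanifolds of codimension at least $3$. So, by smoothing $b$ and adding a small generic constant Hermitian matrix, we obtain a self-adjoint $c$ with $\|b-c\|\le1/N$ such that every $c(\zeta)$ has distinct eigenvalues. Its eigenprojections $q_i(\zeta)$ are then continuous on $\mathbb T$. The element $\sum_i\mu_i(b(1))q_i$ has finite spectrum, and by Weyl's inequality it is within $(\pi L+1)/N$ of $c$.

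Hence $a$ is within $(2\pi L+2)/N$ of a self-adjoint element of finite spectrum. Let $N\to\infty$. ∎

Condition (F) is also necessary. This follows from a theorem of Poon [Po]: *if a zero-dimensional system has no nontrivial invariant clopen subset, then its crossed product has stable rank one if and only if the system has a unique minimal set.*

**Corollary 5.** *The following are equivalent: (i) condition (F) holds; (ii) $A$ is an A𝕋-algebra; (iii) $A$ has stable rank one.*

*Proof.* The theorem gives (i) ⇒ (ii). Circle algebras have stable rank one, and this property passes to inductive limits, so (ii) ⇒ (iii).

Assume (iii). Let $\psi$ be the canonical map from $X$ onto the Stone space of the Boolean algebra of invariant clopen sets, and let $Y$ be a fiber. A relatively clopen invariant subset of $Y$ has the form $E\cap Y$ with $E$ clopen in $X$. The compact set $E\mathbin\triangle hE$ misses $Y$, so it misses some invariant clopen set $\Omega\supseteq Y$. Then $E\cap\Omega$ is invariant and clopen, so it contains $Y$ or misses $Y$. Thus $Y$ has no nontrivial invariant clopen subset.

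The quotient $C(Y)\rtimes\mathbb Z$ of $A$ has stable rank one. By Poon's theorem, $Y$ contains exactly one minimal set. ∎
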